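\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{Claim}[lemma]{Claim}
\newtheorem*{quillenthm}{Quillen's Theorem}
\newtheorem*{mainthm}{Cohen--Macaulay Theorem}
\newenvironment{verification}{\begin{proof}[Verification]}{\end{proof}}

\newcommand{\Ap}{\mathcal A_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\rH}{\widetilde H}
\newcommand{\bB}{\mathrm B}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Aut}{Aut}

\title{Quillen Complexes of Coprime Extensions\\
Are Cohen--Macaulay for Large Primes}
\author{Claude}
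\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let an elementary abelian $p$-group $A$ of rank $r$ act on a finite
$p'$-group $K$. In 1978 Quillen proved that the poset of nontrivial
$p$-subgroups of $K\rtimes A$ is Cohen--Macaulay when $K$ is solvable, and
asked whether solvability is needed. We show that it is not needed when
$p\geq r-2$. The conclusion is homotopical, and nothing is assumed about the
composition factors of $K$ or about the automorphisms which $A$ induces on
them. In each rank this answers the question for all but finitely many
primes. The main difficulty is caused by field automorphisms. It is overcome
by a homological analogue of the ``black hole'' principle for 2-generated cores.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the poset $\Ap(G)$ of nontrivial elementary abelian
$p$-subgroups of a finite group $G$, and a question about it which goes back
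to Quillen \cite{Qu}. A poset of dimension $d$ is \emph{spherical} if its
order complex is $(d-1)$-connected. It is \emph{Cohen--Macaulay} if, in
addition, the link of each $j$-simplex is spherical of dimension $d-j-1$.
The following result is the basis of Quillen's treatment of solvable groups.

\begin{quillenthm}
Let $A$ be an elementary abelian $p$-group of rank $r\geq1$ acting on a
finite {\em solvable} $p'$-group $K$. Then $\Ap(K\rtimes A)$ is
Cohen--Macaulay of dimension $r-1$.
\end{quillenthm}

Quillen asked whether this is true for every finite $p'$-group $K$
\cite[\S12]{Qu}. For $r=2$ it is the classical fact that $K$ is generated by
the centralizers of the nontrivial elements of $A$. For $r=3$ it amounts to
a conjecture of Aschbacher on simple connectivity. Aschbacher \cite{As} and
Segev \cite{Se} verified that conjecture for many simple groups, and Minian
and Piterman \cite{MP} developed its consequences. We record in
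Lemma~\ref{sc} that it follows from Flavell's form \cite{Fl} of the
signalizer functor theorem. The recently announced proof of Quillen's
better known conjecture \cite{OAI} shows that some homology is nonzero,
whereas here the issue is vanishing. We know of no published result on the
higher homology for general $K$. We prove the following.

\begin{mainthm}
Let $A$ be an elementary abelian $p$-group of rank $r\geq1$ acting on a
finite $p'$-group $K$. Then the following hold.
\begin{enumerate}
\item If $p\geq r-2$, then $\Ap(K\rtimes A)$ is Cohen--Macaulay of
dimension $r-1$.
\item If $p<r-2$, then $\Ap(K\rtimes A)$ is $p$-connected.
\end{enumerate}
\end{mainthm}

We do not settle Quillen's question for $p<r-2$. The point at which our
method stops is identified after Proposition~\ref{marked}.

The proof shares the theme of generation by centralizers with the analysis of uniqueness cases by
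Borovik, Burdges and Nesin \cite[\S3]{BBN}. They pass between arbitrary
2-subgroups and those of rank at least two, which define the 2-generated
core. A group on which a four-group acts is generated by centralizers, and
is therefore absorbed into the core. They call this a black hole principle.
We make two similar moves with cycles. A cycle is first pushed into the
subposet of subgroups $X$ of rank at least two. We then apply Quillen's
Theorem, which is a higher generation principle, to the groups $\gen{X,w}$
for a suitable $w\in K$. The extra unit of rank is exactly what is needed to
show that $w$ fixes the homology class.

This argument needs $\gen{X,w}$ to be solvable. It cannot be applied as it
stands when some $\sigma\in A$ induces a field automorphism on a component
$L$ of $K$, because $w$ and a conjugate of $\sigma$ may generate
$L\gen\sigma$. We get around this by lifting cycles from $L$ to an amalgam
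of two finite groups. One of these is centralized by $\sigma$ and the other
is nilpotent. The cells of the nilpotent group impose constraints on the
other group at a small number of coordinates, and the black hole principle
survives these constraints.

The classification of the finite simple groups is used only in
Facts~\ref{signalizer} and~\ref{simple}.

\section{Background}\label{sec:bg}

We collect here the results which we quote. Homology has integer
coefficients unless others are shown. We write $\bB G$ for the nerve of a
group $G$.

\subsection{Posets and classifying spaces}

\begin{fact}[Theorem 11.2 and Proposition 2.4 of \cite{Qu}]\label{solv}
Let $B$ be a nontrivial elementary abelian $p$-group acting on a finite
$p'$-group $N$. If $N$ is solvable, then $\Ap(N\rtimes B)$ is
$(\rk B-2)$-connected. If $B$ does not act faithfully, then
$\Ap(N\rtimes B)$ is contractible.
\end{fact}

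\begin{fact}[Theorem 9.1 of \cite{Qu}]\label{fibre}
Let $f:X\to Y$ be a map of posets, with $Y$ spherical of dimension $d$.
Suppose that for each $y\in Y$, of height $h$ say, $f^{-1}(Y_{\leq y})$ is
spherical of dimension $h$ and $Y_{>y}$ is spherical of dimension $d-h-1$.
Then $X$ is spherical of dimension $d$.
\end{fact}

\begin{fact}[\cite{BK}; see also Proposition III.1.11 of \cite{AKO}]
\label{completion}
Let $W$ be a finite group and $q$ a prime. The $q$-completion $\bB W\to Y$
is an isomorphism on homology over $\F_q$, and $\pi_1(Y)=W/O^q(W)$.
\end{fact}

\subsection{Coprime action}

\begin{fact}[Theorems 6.2.2 and 6.2.4 of \cite{Go}]\label{coprime}
Let a $p$-group $A$ act on a finite $p'$-group $K$. If $U$ is an
$A$-invariant Sylow $\ell$-subgroup of $K$, then $C_U(A)$ is a Sylow
$\ell$-subgroup of $C_K(A)$. If $A$ is abelian and noncyclic, then
$K=\gen{C_K(a)\mid a\in A^\#}$.
\end{fact}

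The group $G$ in the next statement is not required to be finite.

\begin{fact}[McBride \cite{Mc}, in the form given in \cite{Fl}]
\label{signalizer}
Let an elementary abelian $p$-group $A$ of rank at least three act on a
group $G$. For $a\in A^\#$ let $\theta(a)$ be a finite $A$-invariant
$p'$-subgroup of $C_G(a)$, and suppose that
$\theta(a)\cap C_G(b)\leq\theta(b)$ for all $a,b\in A^\#$. Then there is a
finite $A$-invariant $p'$-subgroup $G_1\leq G$ with $C_{G_1}(a)=\theta(a)$
for all $a\in A^\#$.
\end{fact}

\begin{lemma}\label{sc}
If an elementary abelian $p$-group $A$ of rank at least three acts on a
finite $p'$-group $K$, then $\Ap(K\rtimes A)$ is simply connected.
\end{lemma}

\begin{proof}
The contractible poset $\Ap(A)$ is a strict fundamental domain for $K$, with
stabilizers $C_K(B)$. Let $G$ be the colimit of these stabilizers. By
\cite[II.12.20--21]{BH} it suffices to show that the natural map $G\to K$ is
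an isomorphism. It is onto by Fact~\ref{coprime}.

The group $A$ acts on $G$. Let $\theta(a)$ be the image of $C_K(a)$ in $G$.
It maps isomorphically onto $C_K(a)$. So an element of $\theta(a)$ which is
fixed by $b$ comes from $C_K(\gen{a,b})$, and lies in $\theta(b)$. Since the
groups $\theta(a)$ generate $G$, Fact~\ref{signalizer} shows that $G$ is a
finite $p'$-group with $C_G(a)=\theta(a)$. The kernel of $G\to K$ meets each
$\theta(a)$ trivially, so it is trivial by Fact~\ref{coprime}.
\end{proof}

\subsection{Field automorphisms}

\begin{fact}[\S\S2.5, 2.6, 3.3, 4.9, 5.2, 5.3 of \cite{GLS}]\label{simple}
Let $L$ be a nonabelian finite simple $p'$-group.
\begin{enumerate}
\item The Sylow $p$-subgroups of $\Aut(L)$ are cyclic.
\item If $\sigma\in\Aut(L)$ has order $p$, then $L$ is of Lie type, in
characteristic $\ell$ say, and $\sigma$ is conjugate to a field
automorphism. In particular $\sigma$ normalizes two Sylow $\ell$-subgroups
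$U,U^-$ with $U\cap U^-=1$, and $C_{Z(U)}(\sigma)\neq1$.
\item In the situation of (2), every proper subgroup of $L$ containing $U$
lies in a proper parabolic subgroup $P$, and $C_P(O_\ell(P))\leq O_\ell(P)$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{generators}
Let $\sigma$ be an automorphism of order $p$ of a nonabelian finite simple
$p'$-group $L$. Then there are subgroups $Z\leq W\leq C_L(\sigma)$ and a
$\sigma$-invariant nilpotent subgroup $U\leq L$ such that $Z$ is cyclic,
$[Z,U]=1$, $W=\gen{Z^W}$ and $L=\gen{W,U}$.
\end{lemma}

\begin{proof}
Take $U,U^-$ as in Fact~\ref{simple}, and let $Z\neq1$ be a cyclic subgroup
of $C_{Z(U)}(\sigma)$. By Fact~\ref{coprime},
$O_\ell(C_L(\sigma))\leq U\cap U^-=1$. We may therefore choose $W$ minimal
subject to $Z\leq W\leq C_L(\sigma)$ and $Z\not\leq O_\ell(W)$. As
$O_\ell(\gen{Z^W})\leq O_\ell(W)$, minimality gives $W=\gen{Z^W}$.

Suppose that $\gen{W,U}$ lies in a proper parabolic subgroup $P$. Since
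$O_\ell(P)\leq U$, the group $Z$ centralizes $O_\ell(P)$. Hence
$Z\leq O_\ell(P)\cap W\leq O_\ell(W)$, a contradiction.
\end{proof}

\section{Diagrams}\label{sec:diagrams}

We now set up a common notation for coset posets and for homology relative
to fixed point sets. Let $A$ be an elementary abelian $p$-group.

A \emph{diagram} $\cC$ consists of nonnegatively graded chain complexes
$\cC(B)$, for $B\leq A$, and compatible maps $\cC(B')\to\cC(B)$ for
$B\leq B'$. Put
\[ \Tot_A\cC=\bigoplus_{1=B_0<B_1<\dots<B_j\leq A}\cC(B_j)[j], \]
where $[j]$ raises degrees by $j$. The differential combines those of the
$\cC(B_j)$ with the alternating sum of the deletions of $B_1,\dots,B_j$.
Thus $\Tot_A\cC$ is the cone of the map from the homotopy colimit over
$B\neq1$ to $\cC(1)$. The functor $\Tot_A$ is exact and preserves
quasi-isomorphisms. We also apply it to the restrictions of $\cC$ to the
subgroups of some $E\leq A$, or to the overgroups of some $B\leq A$, and
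then write $\Tot_E\cC$ and $\Tot_{A/B}\cC$.

A complex \emph{starts in degree $n$} if its homology vanishes in all
degrees below $n$. If every $\cC(B)$ starts in degree $n$, so does
$\Tot_A\cC$. A \emph{hyperplane} is a subgroup of index $p$.

\begin{lemma}\label{tot}
\begin{enumerate}
\item If $\cC$ is constant on the subgroups of some $B^*\neq1$ and is zero
elsewhere, then $\Tot_A\cC$ is acyclic.
\item For a hyperplane $E$ of $A$ there is a long exact sequence
\[ \cdots\to H_i(\Tot_E\cC)\to H_i(\Tot_A\cC)\to
 \bigoplus_a H_{i-1}(\Tot_{A/a}\cC)\to\cdots, \]
where $a$ runs over the subgroups of order $p$ which are not in $E$.
\item Given at most $p$ subgroups of order $p$ in $A\neq1$, some hyperplane
contains none of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\Ap(B^*)$ is contractible.

In (2), the chains in which $B_1$ is one of the groups $a$ span the quotient
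complex $\bigoplus_a\Tot_{A/a}\cC[1]$. The other chains involve only $1$ and
the subgroups which meet $E$ nontrivially. The inclusion of $\Ap(E)$ in the
poset of such subgroups has the adjoint $B\mapsto B\cap E$, and so induces
an equivalence of homotopy colimits.

For (3), note that $p$ proper subspaces do not cover the dual of $A$.
\end{proof}

Suppose that $A$ acts on a simplicial set, and that $\cX$ is a simplicial
subset, not necessarily invariant. Write $\cX^B$ for the part of $\cX$ fixed
by $B$, and $\Sing\cX=\bigcup_{B\neq1}\cX^B$. Sorting the simplices by their
stabilizers and applying Lemma~\ref{tot}(1), we get a quasi-isomorphism
\begin{equation}\label{eq:sing}
 \Tot_A\bigl(B\mapsto C_*(\cX^B;V)\bigr)\simeq C_*(\cX,\Sing\cX;V)
\end{equation}
for any local system $V$ on $\cX$.

Now let $K$ be a group with subgroups $K(B)$, for $B\leq A$, such that
$K(1)=K$ and $K(B')\leq K(B)$ for $B\leq B'$. The \emph{coset poset}
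$\Delta(K)$ consists of the pairs $(B,gK(B))$ with $B\neq1$ and $g\in K$.
It is ordered by inclusion of subgroups and reverse inclusion of cosets. The
elements above $(B,K(B))$ form the coset poset of $K(B)$ for the group
$A/B$. We call this the \emph{upper link}. Let $\Delta(K)_E$ be the subposet
where $B\leq E$, and let $\Delta(K)^{\geq2}$ be the subposet where
$\rk B\geq2$.

If $A$ acts on $K$ and $K(B)=C_K(B)$, we identify $(B,gK(B))$ with the
subgroup $gBg^{-1}$ of $K\rtimes A$. When $K$ is a finite $p'$-group,
Sylow's theorem then gives $\Delta(K)=\Ap(K\rtimes A)$.

For a $K$-module $V$, let $h_*(K;V)$ be the homology of $\Tot_A$ of the
diagram $B\mapsto C_*(\bB K(B);V)$. By Shapiro's lemma this is the
hyperhomology of $K$ with coefficients in
$\widetilde C_*(\Delta(K))[1]\otimes V$. Hence
\begin{equation}\label{eq:free}
 h_{i+1}(K;\Z K)=\rH_i(\Delta(K)),
\end{equation}
and, if $\rH_j(\Delta(K))=0$ for all $j<i$, then for each prime $q$
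\begin{equation}\label{eq:coinv}
 h_{i+1}(K;\F_q)=\rH_i(\Delta(K))_K\otimes\F_q .
\end{equation}
Here the subscript $K$ denotes coinvariants.

\begin{lemma}\label{push}
Suppose that $\rH_{i-1}$ vanishes on the upper link of each minimal element
of $\Delta(K)$. Then $\rH_i(\Delta(K)^{\geq2})$ maps onto
$\rH_i(\Delta(K))$, and so does $\rH_i(\Delta(K)_E)$ for any hyperplane $E$.
\end{lemma}

\begin{proof}
The group $H_i(\Delta(K),\Delta(K)^{\geq2})$ is the direct sum of the groups
$\rH_{i-1}$ of those links. The second assertion follows from
Lemma~\ref{tot}(2) and \eqref{eq:free}.
\end{proof}

\section{Wreath products}\label{sec:wreath}

Throughout this section $E$ is an elementary abelian $p$-group of rank
$\rho$ acting regularly on a set $\Omega$. We write $x+B$ for the $B$-orbit
of $x$. For any group $F$, the group $E$ permutes the factors $F_x$ of
$F^\Omega$, and $\Delta(F^\Omega)$ is formed with the centralizers
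$F^{\Omega/B}$.

We begin with the black hole principle.

\begin{lemma}\label{blackhole}
Let $w\in F_x$ have finite order prime to $p$. For $X\in\Delta(F^\Omega)$
put $\Gamma(X)=\Ap(\gen{X,w})$. Then $\Gamma(X)\subseteq\Delta(F^\Omega)$,
and there is a map
\[ h:\widetilde C_*(\Delta(F^\Omega)^{\geq2})\to
     \widetilde C_{*+1}(\Delta(F^\Omega)) \]
such that $\partial h+h\partial=w-1$, and such that $h(\tau)$ is a chain in
$\Gamma(\max\tau)$ for each simplex $\tau$.
\end{lemma}

\begin{proof}
The group $X$ permutes the factors freely. So $\gen{X,w}=N\rtimes X$, where
$N$ is the direct product of the $|X|$ conjugates of $\gen w$ under $X$. The
members of $\Gamma(X)$ are $N$-conjugates of subgroups of $X$, and
$\Gamma(X)$ is $(\rk X-2)$-connected by Fact~\ref{solv}.

Put $h=0$ in degree $-1$ and proceed by induction on dimension. A
$d$-simplex $\tau$ of $\Delta(F^\Omega)^{\geq2}$ has a largest vertex $X$ of
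rank at least $d+2$. Since $\Gamma$ is monotone,
$(w-1)\tau-h\partial\tau$ is a reduced $d$-cycle in the $d$-connected poset
$\Gamma(X)$. Let $h(\tau)$ be a chain in $\Gamma(X)$ which it bounds.
\end{proof}

This lemma will show that certain homology groups are trivial modules. The
next two lemmas allow us to conclude that they are zero.

\begin{lemma}\label{poly}
Let $q\neq p$ be a prime and $m\geq1$. Let $Y$ be a connected space with
$H_i(Y;\F_q)$ finite for all $i$ and zero for $0<i<m$. Then $\Tot_E$ of the
diagram $B\mapsto C_*(Y^{\Omega/B};\F_q)$ starts in degree $m\rho$.
\end{lemma}

\begin{proof}
Fix $d<m\rho$, and let $k$ be an algebraic closure of $\F_q$. Consider
connected graded-commutative $k$-algebras $R$ of finite type which vanish in
degrees $0<i<m$. Let $\Phi_R(B)$ be the part of degree $d$ in
$R^{\otimes\Omega/B}$. Multiplication gives maps $\Phi_R(B)\to\Phi_R(B')$
for $B\leq B'$, so the dual $\Phi_R^*$ is a diagram. By the K\"unneth
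formula, it suffices to show that $\Tot_E\Phi_R^*$ is acyclic for
$R=H^*(Y;k)$. We prove this for every $R$.

Suppose first that $R$ is free on a graded space $V$. Then
$R^{\otimes\Omega/B}$ is free on $V\otimes k[\Omega/B]$. Choose a basis of
$k[\Omega]$ consisting of eigenvectors for $E$. In $k[\Omega/B]$, those
fixed by $B$ give a basis and the others become zero. So $\Phi_R$ is a
direct sum indexed by monomials. The summand of a monomial is $k$ on the
subgroups of the group $B^*$ fixing all of its factors, and is zero
elsewhere. A monomial of degree $d$ has fewer than $\rho$ factors, so
$B^*\neq1$. Now Lemma~\ref{tot}(1) applies.

In general, let $R_\bullet\to R$ be the canonical simplicial resolution by
free algebras \cite[\S8.6]{We}, in which $R_0$ is free on the positive part
of $R$, and so on. Each $R_j$ is of finite type and vanishes in degrees
$0<i<m$. The resolution is split as a resolution of graded vector spaces,
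and hence so are its tensor powers. Thus $\Phi_R^*$ has a resolution by the
diagrams $\Phi_{R_j}^*$. The functor $\Tot_E$ is exact, and takes these
diagrams to complexes concentrated in degrees $0,\dots,\rho$. The result
follows by dimension shifting.
\end{proof}

Now let $W$ be a finite $p'$-group, and let $Z$ be an abelian subgroup with
$W=\gen{Z^W}$. For a set $S\subseteq\Omega$ of \emph{marked} points, put
\[ W_S=Z^S\times W^{\Omega\setminus S},\qquad
   W_S(B)=W_S\cap W^{\Omega/B},\qquad \Delta_S=\Delta(W_S). \]
The group $W_S$ need not be $E$-invariant. The poset $\Delta_S$ is the
subposet of $\Delta(W^\Omega)$ formed by the $W_S$-conjugates of the
nontrivial subgroups of $E$. Its upper links are posets of the same kind,
for $E/B$ and the image of $S$ in $\Omega/B$.

\begin{lemma}\label{trivial}
If $|S|\leq p+1$, then $h_i(W_S;\F_q)=0$ for all $i<\rho$ and all primes $q$.
\end{lemma}

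\begin{proof}
We may assume $\rho\geq1$. If $q=p$, the diagram is quasi-isomorphic to a
constant one and Lemma~\ref{tot}(1) applies. Let $q\neq p$, and take all
chains over $\F_q$.

Let $Y$ be as in Fact~\ref{completion}, arranged so as to contain $\bB Z$ as
a subcomplex. The $q$-group $\pi_1(Y)$ is the normal closure of the image of
$Z$, and so equals that image. Hence the homotopy fibre $\Psi$ of
$\bB Z\to Y$ is connected. Let $Y_S(B)$ be the space of $B$-invariant maps
$f:\Omega\to Y$ with $f(S)\subseteq\bB Z$. We must show that
$\Tot_EC_*(Y_S)$ starts in degree $\rho$. We use induction on $|S|$, for all
ranks at once. The case $S=\emptyset$ is Lemma~\ref{poly} with $m=1$.

Choose $y\in S$ and put $T=S\setminus\{y\}$. Let $P(B)$ be the space of
pairs $(f,\gamma)$, where $f\in Y_T(B)$ and $\gamma$ is a path from $f(y)$
to $\bB Z$. Then $P(B)\to Y_T(B)$ is a fibration with fibre $\Psi$, pulled
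back from $Y$. The local systems $H_j(\Psi;\F_q)$ are modules for the
$q$-group $\pi_1(Y)$, so they have finite filtrations with trivial factors.
The Serre spectral sequence comes from a functorial double complex
\cite{Dr}, to which we may apply $\Tot_E$. By the inductive hypothesis for
$T$, it follows that $\Tot_EC_*(P)$ starts in degree $\rho$.

Constant paths embed $Y_S(B)$ in $P(B)$. Let $\cU$ be the set of those $B$
for which $y+B$ meets $T$. If $B\notin\cU$, the embedding is a homotopy
equivalence. If $B\in\cU$, then $Y_S(B)=Y_T(B)$ and the embedding is a
section of the fibration. Let $\cC$ be the diagram equal to $C_*(Y_T(B))$
for $B\in\cU$, and zero otherwise. We claim that $\Tot_E\cC$ starts in
degree $\rho$. Granting this, the relative Serre spectral sequence and the
connectedness of $\Psi$ show that $\Tot_EC_*(P,Y_S)$ starts in degree
$\rho+1$. The exact sequence of the pair then finishes the proof.

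For the claim, we show by downward induction on $B$ that $\Tot_{E/B}\cC$
starts in degree $\rk(E/B)$. This is clear for $B=E$. For $B\in\cU$ it is
the inductive hypothesis for the image of $T$ in $\Omega/B$. Otherwise,
since $|T|\leq p$, Lemma~\ref{tot}(3) gives a hyperplane $E'/B$ of $E/B$
with $E'\notin\cU$. Then $\Tot_{E'/B}\cC=0$, and Lemma~\ref{tot}(2)
completes the step.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{marked}
If $n\leq\rho$ and $n+|S|\leq p+2$, then $\rH_i(\Delta_S)=0$ for
$i\leq n-2$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ the assertion is that $\Delta_S$ is not
empty. Let $n\geq2$, so that $|S|\leq p$. By induction only
$M=\rH_{n-2}(\Delta_S)$ is in question. Fix $x\in\Omega$ and put
$S'=S\cup\{x\}$. By induction again, $\rH_{n-3}$ vanishes on the upper links
of the minimal elements of both $\Delta_S$ and $\Delta_{S'}$. So
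Lemma~\ref{push} applies to both posets.

We first show that $\rH_{n-2}(\Delta_{S'})$ maps onto $M$. We may suppose
$x\notin S$. By Lemma~\ref{tot}(3) there is a hyperplane $E'$ such that
$x+E'$ misses $S$. Given $g\in W_S$, multiply it on the right by the element
of $W_S(E')$ which equals $g(x)^{-1}$ on $x+E'$ and $1$ elsewhere. The
product lies in $W_{S'}$, and defines the same coset of $W_S(B)$ as $g$ for
all $B\leq E'$. Thus $(\Delta_S)_{E'}\subseteq\Delta_{S'}$, and the
assertion follows from Lemma~\ref{push}.

Next let $w\in Z_x$. If $g\in W_{S'}$, then $g$ commutes with $w$, because
$Z$ is abelian. So for $X=gBg^{-1}$ we have
$\gen{X,w}\leq g(Z^\Omega\rtimes E)g^{-1}$, and hence
$\Gamma(X)\subseteq\Delta_{S'}$. By Lemmas~\ref{push} and~\ref{blackhole},
$w$ acts trivially on $\rH_{n-2}(\Delta_{S'})$, and therefore on $M$.

The normal closure in $W_S$ of the groups $Z_x$, for $x\in\Omega$, is $W_S$.
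So $W_S$ acts trivially on $M$. By \eqref{eq:coinv} and Lemma~\ref{trivial},
$M\otimes\F_q=0$ for every prime $q$. As $M$ is finitely generated, $M=0$.
\end{proof}

The bound on $|S|$ cannot be improved. Let $\rho=2$ and $Z<W$, and let $S$
consist of one further point on each of the $p+1$ lines through a point $x$.
Then every $W_S(B)$ with $B\neq1$ projects into $Z$ at $x$, so $\Delta_S$ is
disconnected. This is the source of the hypothesis $p\geq r-2$.

Our second use of the black hole principle lifts cycles of top dimension.

\begin{lemma}\label{lift}
Let $L$ be a nonabelian finite simple $p'$-group, and let
$1\leq\rho\leq p+2$. Let $\pi:F\to L$ be a homomorphism, and suppose that
$L$ is generated by elements $\pi(f)$ having the same order as $f$. Then
every reduced $(\rho-1)$-cycle of $\Delta(L^\Omega)$ is the image of a
reduced cycle of $\Delta(F^\Omega)$.
\end{lemma}

\begin{proof}
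The case $\rho=1$ is clear, so let $\rho\geq2$ and use induction. Let
$T=\rH_{\rho-1}(\Delta(L^\Omega))$ be the module of reduced cycles of top
dimension, and let $I$ be the submodule of those which lift.

Write $z\in T$ as a sum of cones $\sum_a a*\beta_a$ over the minimal
elements $a$. Each $\beta_a$ is a reduced cycle in the upper link of $a$.
Choose a preimage $\tilde a$ of $a$. By induction $\beta_a$ lifts to a
reduced cycle $\tilde\beta_a$ in the upper link of $\tilde a$. Put
$\tilde z=\sum_a\tilde a*\tilde\beta_a$ and $\zeta=\partial\tilde z$. Then
$\pi\tilde z=z$, the cycle $\zeta$ lies in $\Delta(F^\Omega)^{\geq2}$, and
$\pi\zeta=0$.

Let $\tilde w\in F_x$ have the same order as $w=\pi(\tilde w)$, and take $h$
as in Lemma~\ref{blackhole} for $w$. If $\tilde X$ lies over $X$, then $\pi$
maps $\gen{\tilde X,\tilde w}$ isomorphically onto $\gen{X,w}$, by the
description of these groups in the proof of that lemma. So it maps
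$\Gamma(\tilde X)$ isomorphically onto $\Gamma(X)$. Define $\tilde h(\tau)$
to be the unique lift of $h(\pi\tau)$ to $\Gamma(\max\tau)$. Then
$\partial\tilde h+\tilde h\partial=\tilde w-1$ and $\pi\tilde h=h\pi$. It
follows that $(\tilde w-1)\tilde z-\tilde h\zeta$ is a cycle with image
$(w-1)z$.

Thus $L^\Omega$ acts trivially on $T/I$, and it remains to show that $T$ has
no coinvariants. By Proposition~\ref{marked}, with $W=L$, $Z\neq1$ cyclic
and $S=\emptyset$, the lower reduced homology of $\Delta(L^\Omega)$
vanishes. So $T_{L^\Omega}\otimes\F_q=h_\rho(L^\Omega;\F_q)$ by
\eqref{eq:coinv}. For $q=p$ this is zero by Lemma~\ref{tot}(1). For
$q\neq p$ it is zero by Lemma~\ref{poly} with $m=2$, as $L$ is perfect.
Since $T$ is finitely generated, $T_{L^\Omega}=0$.
\end{proof}

\section{Proof of the Cohen--Macaulay Theorem}\label{sec:proof}

Let $\Delta=\Ap(K\rtimes A)$. Its upper links have the form
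$\Ap(C_K(B)\rtimes A/B)$. Its lower links and open intervals are Tits
buildings, which are spherical. So for the first part of the theorem it
suffices to prove that $\Delta$ is $(r-2)$-connected whenever $r\leq p+2$.

Suppose not, and choose a counterexample with $r$ minimal, and then with
$|K|$ minimal. Clearly $r\geq2$. By Lemma~\ref{sc} and the Hurewicz theorem,
$\rH_i(\Delta)\neq0$ for some $i\leq r-2$. We first locate a field
automorphism, and then replace the components of $K$ by amalgams.

\begin{Claim}\label{shape}
We have $A=\gen\sigma\times E$ and $K=L^\Omega$, where $L$ is nonabelian
simple, $E$ acts regularly on $\Omega$, and $\sigma$ acts on each factor as
the same automorphism of order $p$.
\end{Claim}

\begin{verification}
Suppose that $K$ has an $A$-invariant normal subgroup $N$ with $1<N<K$, and
consider the map $\Delta\to\Ap((K/N)\rtimes A)$. The preimage of the set of
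elements below a conjugate of $B$ is isomorphic to $\Ap(N\rtimes B)$. These
posets, the target, and the upper links of the target are all spherical, by
minimality. So $\Delta$ is spherical by Fact~\ref{fibre}, a contradiction.

By Fact~\ref{solv}, $K$ is nonsolvable and $A$ acts faithfully. So $K$ is a
direct product of nonabelian simple groups, permuted transitively by $A$.
Let $L$ be one of them, and let $A_0=N_A(L)$. As $A$ is abelian, an element
of $A$ which centralizes $L$ centralizes $K$. Hence $A_0$ embeds in
$\Aut(L)$, and $|A_0|\leq p$ by Fact~\ref{simple}. Write $A=A_0\times E$,
and use $E$ to identify the factors with $L$. If $A_0=1$, then
Proposition~\ref{marked}, with $W=L$, $S=\emptyset$ and $n=r$, gives a
contradiction.
\end{verification}

\begin{Claim}\label{top}
$\rH_i(\Delta)=0$ for $i<r-2$, and $\rH_{r-2}(\Delta_E)$ maps onto
$\rH_{r-2}(\Delta)$.
\end{Claim}

\begin{verification}
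By minimality, $\Delta_E$ and the upper links of the minimal elements of
$\Delta$ are $(r-3)$-connected. Apply Lemma~\ref{push}.
\end{verification}

Take $Z,W,U\leq L$ as in Lemma~\ref{generators}, and put
\[ F=W*_Z(Z\times U),\qquad F_0=W*_Z(Z\times C_U(\sigma)). \]
The direct products here are external. By the normal form theorem $F_0$ is a
subgroup of $F$. The element $\sigma$ acts on $F$, centralizing $F_0$, and
there is a $\sigma$-equivariant surjection $\pi:F\to L$. So $A$ acts on
$F^\Omega$. Let $F^\Omega(B)$ be the centralizer of $B$ in $F^\Omega$ if
$\sigma\notin B$, and its centralizer in $F_0^\Omega$ if $\sigma\in B$. Let
$\widetilde\Delta$ be the resulting coset poset. The map $\pi$ induces a map
$\widetilde\Delta\to\Delta$. Its restriction to $\widetilde\Delta_E$ is the
map $\Delta(F^\Omega)\to\Delta(L^\Omega)=\Delta_E$ considered in
Lemma~\ref{lift}.

Our aim is to prove that $\rH_{r-2}(\widetilde\Delta)=0$. Consider the
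simplicial set
\[ \cX=(\bB W\times *)\cup(\bB Z\times\bB U)\subseteq\bB W\times\bB U . \]
By Whitehead's theorem on amalgams, the natural maps $\cX\to\bB F$ and
$\cX^{\gen\sigma}\to\bB F_0$ are weak equivalences. Hence so is
$(\cX^\Omega)^B\to\bB F^\Omega(B)$ for every $B\leq A$. Put
$V=\Z[F^\Omega]$. By \eqref{eq:sing} and \eqref{eq:free},
\begin{equation}\label{eq:model}
 \rH_{i-1}(\widetilde\Delta)=H_i(\cX^\Omega,\Sing\cX^\Omega;V).
\end{equation}

The simplicial set $\cX^\Omega$ is the diagonal of a bisimplicial set. Its
$(m,n)$-simplices are the pairs $(u,v)$, with $u\in(W^\Omega)^m$ and
$v\in(U^\Omega)^n$, such that
\begin{equation}\label{eq:pairs}
 u(x)\in Z^m\quad\text{whenever } v(x)\neq(1,\dots,1).
\end{equation}
We call the set of these points $x$ the \emph{support} of $v$. The entries
of $u$ commute with those of $v$ in $F^\Omega$. By the Eilenberg--Zilber
theorem, \eqref{eq:model} is the total homology of a double complex $D$. It
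has one copy of $V$ for each pair $(u,v)$ with trivial stabilizer in $A$.

To such a pair we attach the stabilizer $B$ of $u$, which contains $\sigma$,
and the set $S\subseteq\Omega/B$ of those orbits which meet the support of
$v$. A face map either enlarges $B$, or preserves $B$ and replaces $S$ by a
subset. So $D$ has a finite filtration whose factors are the subquotients
$D(B,S)$ spanned by the pairs with given $B$ and $S$. If $S=\emptyset$, then
$\sigma$ fixes $(u,v)$, so $D(B,S)=0$.

Fix $B$ and $S\neq\emptyset$. Put $b=\rk B$ and $k=|S|$. The group $A/B$ has
rank $r-b$ and acts regularly on $\Omega/B$, so we have the group
$W_S\leq W^{\Omega/B}$ of \S\ref{sec:wreath}. For $S'\subseteq S$, let
$U[S']$ be the product of the factors $U_x$ over all points $x$ in the
orbits belonging to $S'$. This group is $B$-invariant, and $U[S]$ commutes
with $W_S$.

Since $u$ is $B$-invariant, \eqref{eq:pairs} says exactly that $u$ is a
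simplex of $\bB W_S$. The stabilizer of $(u,v)$ in $A$ is the stabilizer of
$v$ in $B$. Therefore
\begin{equation}\label{eq:tensor}
 D(B,S)=(P\otimes Q)\otimes_{\Z[W_S\times U[S]]}V .
\end{equation}
Here $P$ is the complex of free $W_S$-modules spanned by the simplices of
$\bB W_S$ with trivial stabilizer in $A/B$. Likewise $Q$ is the complex of
free $U[S]$-modules spanned by the simplices of $\bB U[S]$ which have
trivial stabilizer in $B$, and whose support meets every orbit in $S$.

\begin{Claim}\label{base}
$P$ starts in degree $\min(r-b,r-k)$.
\end{Claim}

\begin{verification}
Put $n=\min(r-b,r-k)$. We may assume $n\geq1$. By \eqref{eq:sing} and
\eqref{eq:free}, $H_i(P)=\rH_{i-1}(\Delta_S)$. We have $n\leq\rk(A/B)$ and
$n+k\leq r\leq p+2$. So Proposition~\ref{marked} applies.
\end{verification}

\begin{Claim}\label{fiberclaim}
$Q$ starts in degree $\max(b,k)$.
\end{Claim}

\begin{verification}
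For $S'\subseteq S$, let $Q(S')$ be the chain complex of $\bB U[S']$
relative to its singular set for $B$, with coefficients in $\Z[U[S]]$. Its
$i$-th homology group is induced from $\rH_{i-1}(\Ap(U[S']\rtimes B))$. So
it starts in degree $b$, by Fact~\ref{solv}. Sorting the simplices by the
orbits which their supports meet, we obtain an exact sequence
\[ 0\to Q(\emptyset)\to\cdots\to\bigoplus_{|S'|=k-1}Q(S')\to Q(S)\to Q\to0 . \]
Hence $Q$ starts in degree $b$.

For $B'\leq B$, let $\cC(B')$ be the complex of free $U[S]$-modules spanned
by the $B'$-fixed simplices whose support meets every orbit in $S$. As in
\eqref{eq:sing}, we have $Q\simeq\Tot_B\cC$. Write $U^c=U[\{c\}]$ for
$c\in S$. By the Eilenberg--Zilber theorem,
\[ \cC(B')\simeq\bigotimes_{c\in S}
 C_*\bigl(\bB C_{U^c}(B'),*\,;\Z[U^c]\bigr). \]
Each of the $k$ factors is a complex of free abelian groups which starts in
degree one. So each $\cC(B')$ starts in degree $k$, and so does $Q$.
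\end{verification}

\begin{Claim}\label{vanish}
$\rH_{r-2}(\widetilde\Delta)=0$.
\end{Claim}

\begin{verification}
A nonnegatively graded complex of free modules which starts in degree $n$ is
chain homotopy equivalent to a complex of projective modules vanishing below
degree $n$. By \eqref{eq:tensor} and the last two claims, $D(B,S)$ therefore
starts in degree
\[ \min(r-b,r-k)+\max(b,k)=r . \]
So $D$ starts in degree $r$, and \eqref{eq:model} gives the claim.
\end{verification}

By Claim~\ref{top}, some reduced $(r-2)$-cycle $z$ of $\Delta_E$ does not
bound in $\Delta$. The map $\pi$ is injective on $W$ and on $U$, and these
groups generate $L$. So by Lemma~\ref{lift}, $z$ is the image of a reduced
cycle of $\widetilde\Delta_E$. That cycle bounds in $\widetilde\Delta$ by
Claim~\ref{vanish}. Hence $z$ bounds in $\Delta$. This contradiction proves
the first part of the theorem.

Finally, we show by induction on $r\geq p+2$ that $\rH_i(\Delta)=0$ for
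$i\leq p$. The case $r=p+2$ has just been proved. For larger $r$, the
inductive hypothesis applies to $\Delta_E$, for any hyperplane $E$, and to
the upper links of the minimal elements. So Lemma~\ref{push} gives the
inductive step. By Lemma~\ref{sc} and the Hurewicz theorem, $\Delta$ is
$p$-connected. This proves the second part. \qed

\end{document}
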